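\documentclass[aps,pra,twocolumn,amssymb,amsfonts]{revtex4-2}
\usepackage{amsmath,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IPR}{\text{IPR}_2}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\title{The Powerlaw Exponent of the Disordered Heisenberg Chain Is Not Its Multifractal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization has suggested that the survival probability of the random-field Heisenberg chain decays as a power of time, with the multifractal dimension $\widetilde D_2$ as exponent. Here we prove that this relation fails when the size $L$ grows. For every disorder strength $h>0$, the survival probability averaged over fields and basis states is at most $2\exp[-cL/(t^3\ln^2(1+t))]$ for $t\ge1$, and it has no size-independent exponent on any fixed time interval. Its time average is asymptotically $\sqrt{2\pi/L}\,t^{-1}$ up to times of almost $L^{1/3}$, so the exponent is one for every $h$. At strong disorder this law extends to $t=L^p$, with $p\to\infty$ as $h\to\infty$, while $\widetilde D_2\to0$. In that regime we also obtain the decay rate at fixed time in closed form.
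\end{abstract}

\maketitle

\section{Introduction}

At the Anderson transition, multifractality can be read from the dynamics. The probability that a particle returns to its initial site decays algebraically, with an exponent fixed by the correlation dimension of the eigenstates~\cite{Chalker,Ketzmerick,Huckestein}. An analogous relation for interacting particles would be valuable in the study of many-body localization (MBL), where time evolution is easier to access than eigenstates.

For an initial state $|s\rangle=\sum_\alpha C_s^\alpha|\psi^\alpha\rangle$ expanded in the energy eigenbasis, the inverse participation ratio is $\IPR=\sum_\alpha|C_s^\alpha|^4$. The generalized dimension is defined by
\begin{equation}
\langle\IPR\rangle\sim{\cal N}^{-\widetilde D_2},
\label{eq:D2}
\end{equation}
where ${\cal N}$ is the dimension of the Hilbert space.

Torres-Herrera and Santos~\cite{THS} studied the random-field Heisenberg chain with up to $16$ spins. They reported that the survival probability $F(t)$ decays as $t^{-\widetilde D_2}$ after a short transient. They reported the same for its time average $C(t)$, with the dimension extracted from the typical $\IPR$, and they expected the agreement to improve with size. Later numerical work refined this picture~\cite{Tavora,Hopjan} and again linked the exponent of $C(t)$ to a fractal dimension~\cite{Detection}.

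Other results point in a different direction. Many-body overlaps are expected to have the form $e^{-Lf(t)}$~\cite{Heyl}, which underlies the analysis of disordered chains in Ref.~\cite{Pain}. An experiment in two dimensions found an exponent that grows with the number of qubits~\cite{Google}. For interacting disordered chains, the rigorous results that we know of are much more limited. The exponential form is established below a fixed short time~\cite{Wild}, and Berry--Esseen theorems give $\IPR=O(L^{-1/2})$ for product states with extensive energy variance~\cite{Farrelly,Rai,Cramer}. Locality alone cannot yield more. Under $\sum_kS_k^x$, for example, every basis state revives periodically and the time average of $F$ is of order $L^{-1/2}$.

Our goal is to determine the behavior of $F(t)$ and $C(t)$ for large $L$ in the model of Ref.~\cite{THS}. The central step is a proof that random fields of any strength prevent revivals. It shows that $C(t)$ has exponent exactly one on time windows that grow as a power of $L$ (Theorems~\ref{th:bound} and~\ref{th:C}). At strong disorder the power is arbitrarily large, while $\widetilde D_2$ is arbitrarily small (Theorem~\ref{th:strong}). We also show that the exponent fitted to $F(t)$ itself is proportional to $L$ (Theorems~\ref{th:rate} and~\ref{th:Bessel}). None of these theorems assumes that an MBL phase exists.

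\section{Model and Basis}

We consider $L\ge3$ spins-$1/2$ on a ring,
\begin{equation}
H=\sum_{k=1}^L\left[h_kS_k^z+\bm S_k\cdot\bm S_{k+1}\right],
\label{eq:H}
\end{equation}
with independent fields $h_k$ uniform in $[-h,h]$. The initial states are the site-basis vectors $|s\rangle=|s_1\dots s_L\rangle$, $s_k=\pm\frac12$. The number of antiparallel neighboring pairs in $s$ is $N_s$.

We use three averages. The average over the fields at fixed $s$ is $\langle\cdot\rangle_h$. The average over the fields and over all $2^L$ basis states is $\langle\cdot\rangle$. In a \emph{restricted} average $\langle\cdot\rangle_*$, each realization selects any set of at least $2^L/L^2$ basis states, and these are averaged uniformly. For $X\ge0$,
\begin{equation}
\langle X\rangle_*\le L^2\langle X\rangle .
\label{eq:compare}
\end{equation}
Reference~\cite{THS} works at zero total magnetization, where ${\cal N}=\binom{L}{L/2}$, and keeps the tenth of the basis states closest to the center of the spectrum. This is a restricted average for $L\ge6$. We read Eq.~(\ref{eq:D2}) as $\widetilde D_2=\limsup_L(-\ln\langle\IPR\rangle_*/\ln{\cal N})$.

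The letters $c$ and $A$ denote positive constants that can change from line to line. Unless stated otherwise, they may depend on $h$ and on the cutoff $t_0$ introduced below, but not on $L$ or $t$. The operator norm is $\|\cdot\|$, and $\sinc y=\sin y/y$.

\section{Survival Probability}

The survival probability is
\begin{equation}
F_s(t)=|G_s(t)|^2,\qquad G_s(t)=\langle s|e^{-iHt}|s\rangle .
\end{equation}
At short times we use the cluster expansion of Wild and Alhambra~\cite{Wild}. For product states, it shows that $\ln G_s(t)$ is analytic and $O(L)$ in a disk whose radius depends only on $h$. The energy variance of $|s\rangle$ is $N_s/4$ and $F_s$ is even in $t$, so in a smaller disk
\begin{equation}
\ln F_s(t)=-\tfrac14N_st^2+O(Lt^4),
\label{eq:short}
\end{equation}
uniformly in $s$ and in the fields.

To examine later times, define the rate
\[
f(t)=-\limsup_{L\to\infty}L^{-1}\ln\langle F(t)\rangle
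\]
and the exponent fitted between two times,
\[
\gamma_L(t_1,t_2)=\frac{\ln\langle F(t_1)\rangle-\ln\langle F(t_2)\rangle}{\ln(t_2/t_1)} .
\]

\begin{theorem}\label{th:rate}
Let $h>0$. Then $0<f(t)\le\ln2$ for $t>0$, and $f$ takes each value only finitely often in any bounded interval. For any $0<t_1<t_2$, there is a sequence of even sizes with bounded gaps along which
\begin{equation}
\gamma_L(t_1,t_2)=L\,\frac{f(t_2)-f(t_1)}{\ln(t_2/t_1)}+O(1).
\label{eq:gamma}
\end{equation}
\end{theorem}

For given $t_1$, the coefficient of $L$ therefore vanishes only on a discrete set of times $t_2$. No fixed interval carries a power law with a size-independent exponent.

\begin{proof}
We use a transfer operator in the space direction, as has been done for clean chains~\cite{Andraschko}. Let $\omega$ be a finite set of labeled times $(u,a)\in[0,1]\times\{x,y,z\}$, with measure
\[
\int d\omega=\sum_{n\ge0}\frac1{n!}\sum_{a_1,\dots,a_n}\int d^nu .
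\]
For one spin in the state $|\sigma\rangle$ and field $b$, and for $u_1<\dots<u_n$, put
\[
M(\omega)=\langle\sigma|e^{-ibS^zt(1-u_n)}S^{a_n}\cdots S^{a_1}e^{-ibS^ztu_1}|\sigma\rangle ,
\]
with free precession between successive spin operators. Let $T_{b,\sigma}(t)$ be the integral operator with kernel $M(\omega\cup\omega')(-it)^{|\omega'|}$.

Expand $e^{-iHt}$ in the exchange terms and group them by bond. The matrix element factorizes over sites, which gives $G_s(t)=\operatorname{Tr}\prod_kT_{h_k,s_k}(t)$. Since $F_s(t)=G_s(t)G_s(-t)$,
\begin{align}
\langle F_s(t)\rangle_h&=\operatorname{Tr}\,\mathbb T_{s_1}\cdots\mathbb T_{s_L},\label{eq:trace}\\
\mathbb T_\sigma(t)&=\int_{-h}^h\frac{db}{2h}\,T_{b,\sigma}(t)\otimes T_{b,\sigma}(-t).\nonumber
\end{align}
Thus $\langle F(t)\rangle=\operatorname{Tr}\mathbb T(t)^L$, where $\mathbb T=\frac12\sum_\sigma\mathbb T_\sigma$.

The kernel of $T_{b,\sigma}$ is entire in $t$ and bounded by $e^{h|\operatorname{Im}t|/2}|t|^{|\omega'|}$, and $\int d\omega\,y^{|\omega|}=e^{3y}$. Hence $\mathbb T(t)$ is an entire family of Hilbert--Schmidt operators. At $t=0$ only the empty set $\omega'$ contributes, so $\mathbb T(0)$ has rank one and trace one.

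Let $\lambda_j$ be the eigenvalues of $\mathbb T(t)$ and $\rho(t)$ its spectral radius. By Lidskii's theorem~\cite{Simon},
\[
\sum_{L\ge3}z^L\langle F(t)\rangle=\sum_j\frac{(z\lambda_j)^3}{1-z\lambda_j}.
\]
The right side has poles exactly at the points $1/\lambda_j$, so $\rho=e^{-f}$. The fully polarized state is stationary, so $\rho\ge1/2$. Theorem~\ref{th:bound}, proved independently below, gives $\rho<1$ for $t>0$. The coefficients of the series are nonnegative, so Pringsheim's theorem shows that $\rho$ is itself an eigenvalue.

Fix $\rho_0\in(0,1)$. The regularized determinant $\det_2[1-\mathbb T(t)/\rho_0]$ is entire in $t$ and vanishes exactly when $\rho_0$ is an eigenvalue~\cite{Simon}. It is nonzero at $t=0$. The equation $\rho(t)=\rho_0$ therefore has finitely many solutions in any bounded interval.

Finally, let $\vartheta_j$ be the phases of the finitely many eigenvalues of maximal modulus at $t_1$ and at $t_2$. By recurrence of rotations of a torus, the even $L$ with $\cos(L\vartheta_j)>1/2$ for all $j$ have bounded gaps. Along them, $\ln\langle F(t_i)\rangle=-Lf(t_i)+O(1)$, which gives Eq.~(\ref{eq:gamma}).
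\end{proof}

At strong disorder the rate can be computed for each initial state separately.

\begin{theorem}\label{th:Bessel}
Fix $t>0$. For large enough $h$, every $L$, and every site-basis state,
\begin{equation}
-\ln\langle F_s(t)\rangle_h=\frac{\pi N_s}{4h}\int_0^tJ_0(u)\,du+O(Lh^{-3/2}),
\label{eq:Bessel}
\end{equation}
where $J_0$ is the Bessel function. The threshold for $h$ and the implied constant depend only on $t$.
\end{theorem}

\begin{proof}
Constants in this proof depend only on $t$. The kernel of $\mathbb T_\sigma$ involves four sets of labeled times, two for each tensor factor. Write $\mathbb T_\sigma=|u_\sigma\rangle\langle v_\sigma|+\mathbb R_\sigma$, where the first term is the part in which all labels are $z$. In that part the spin never flips and the phases $e^{\mp ib\sigma t}$ cancel. It has rank one, with
\[
u_\sigma=\sigma^{|\omega|+|\tilde\omega|},\qquad v_\sigma=(-it\sigma)^{|\omega|}(it\sigma)^{|\tilde\omega|}
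\]
on sets with only $z$ labels. The bilinear pairing is $\langle v_\sigma|u_{\sigma'}\rangle=e^{-it\sigma\sigma'}e^{it\sigma\sigma'}=1$. Also $\langle v|\mathbb R|u\rangle=0$, because $\mathbb R$ requires a flip.

In $\mathbb R_\sigma$, the average over $b$ produces the factor $\sinc[ht(\tau-\tilde\tau)]$. Here $\tau$ and $\tilde\tau$ are the fractions of time that the spin spends flipped in the two histories. Suppose the four sets contain $n$ points in total. As a function of one flip time, $\tau-\tilde\tau$ has slope $\pm1$ on at most $n$ pieces. The integral of $\sinc^2$ over that time is thus at most $n\pi/(ht)$. Summing over $n$ bounds the Hilbert--Schmidt norm of $\mathbb R_\sigma$ by $Ah^{-1/2}$.

Insert the decomposition in Eq.~(\ref{eq:trace}). Each term factorizes over the maximal intervals $I$ of consecutive factors $\mathbb R$. An interval has weight $z(I)=\langle v|\prod_{k\in I}\mathbb R_{s_k}|u\rangle$, where $v$ and $u$ belong to the adjacent sites. If $I$ is the whole ring, the weight is the trace of the product. We obtain a gas of intervals that neither overlap nor touch, with $|z(I)|\le(Ah^{-1/2})^{|I|}$ and $z(I)=0$ for $|I|=1$. For large $h$ its cluster expansion converges~\cite{KP} and gives
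\[
\ln\langle F_s(t)\rangle_h=\sum_{|I|=2}z(I)+O(Lh^{-3/2}).
\]

For $I=\{k,k+1\}$ we have $1+z(I)=\langle v|\mathbb T_{s_k}\mathbb T_{s_{k+1}}|u\rangle$. This is the averaged survival probability of two spins whose neighbors act as static fields. For parallel spins $z(I)=0$. For antiparallel spins,
\[
z(I)=-\left\langle\frac{\sin^2(t\sqrt{1+y^2}/2)}{1+y^2}\right\rangle_h,
\]
with detuning $y=h_k-h_{k+1}+s_{k-1}-s_{k+2}$. Replacing the triangular density of $y$ by $1/(2h)$ costs $O(h^{-2}\ln h)$. The remaining integral is
\[
\int_{-\infty}^\infty\frac{\sin^2(t\sqrt{1+y^2}/2)}{1+y^2}\,dy=\frac\pi2\int_0^tJ_0(u)\,du ,
\]
which follows by integrating the Mehler--Sonine formula $J_0(u)=\frac2\pi\int_0^\infty\sin(u\cosh x)\,dx$ over $u$.
\end{proof}

Averaging over $s$ gives
\begin{equation}
f(t)=\frac{\pi}{8h}\int_0^tJ_0(u)\,du+O(h^{-3/2}).
\label{eq:f}
\end{equation}
The same formula holds at zero total magnetization, by Eq.~(\ref{eq:compare}) in one direction and Jensen's inequality in the other.

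The leading term places the first minimum of $\langle F\rangle$ at the first zero of $J_0$, $t\approx2.40$. This agrees with the end of the fast decay seen in Ref.~\cite{THS}. The later oscillations of the leading term are damped as $t^{-1/2}$, an exponent unrelated to $\widetilde D_2$. Resonant pairs are a familiar mechanism at strong disorder, and their role in spin dynamics is discussed in Refs.~\cite{Creed,Haldar}. Equation~(\ref{eq:Bessel}) gives their contribution to the survival probability with an error that is controlled uniformly in $L$.

\section{Time-Averaged Survival Probability}
\label{sec:C}

For any restricted average, let
\begin{equation}
C(t)=\frac1t\int_0^t\langle F(u)\rangle_*\,du .
\end{equation}
The initial decay contributes about $L^{-1/2}$ to the integral. A single revival could contribute as much, so we need a bound on $F$ that holds at every time.

\begin{theorem}\label{th:bound}
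For every $h>0$ and $t_0\in(0,1]$ there is $c>0$ such that, for all $L$ and all $t\ge t_0$,
\begin{equation}
\langle F(t)\rangle\le2\exp\left[-\frac{cL}{t^3\ln^2(1+t)}\right].
\label{eq:bound}
\end{equation}
\end{theorem}

\begin{theorem}\label{th:C}
For every $h>0$ and every restricted average,
\begin{equation}
C(t)=\sqrt{\frac{2\pi}{L}}\;\frac{1+o(1)}{t}
\label{eq:C}
\end{equation}
as $L\to\infty$, uniformly for $1\le t\le T_L=L^{1/3}/\ln^2L$.
\end{theorem}

The idea is the following. If a stretch of the chain returned to its initial configuration from almost every starting state, then all operators acting on it that conserve magnetization would return too. One of them exchanges two distant spins. Its phase can be changed at will by shifting the fields around one of those spins, so it cannot return for all shifts. We make this quantitative in Lemma~\ref{le:revival} and combine many stretches in Lemma~\ref{le:product}.

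Fix $t\ge t_0$. Consider an open segment $B$ of $n=2r+1\ge3$ sites. Its Hamiltonian $H_B$ contains the fields and bonds inside it. Put
\begin{equation}
\eta=c_0(1+t)^{-2}n^{-3},
\label{eq:eta}
\end{equation}
with a small constant $c_0$ to be chosen. We call $B$ \emph{insulating} if the following holds at both ends and for all $|u|\le t$. Each of $S^+,S^-,S^z$ on the end site, evolved with $H_B$ for a time $u$, lies within $\eta$ of an operator supported on the $r$ sites nearest that end. We call $B$ \emph{good} if it is insulating and
\[
w\equiv2h-\big(\max_Bh_k-\min_Bh_k\big)\ge ht_0/t .
\]
Let $P$ be the probability that a segment is good.

Adding a constant $\xi$ to all fields in $B$ multiplies $S_k^\pm(u)$ by $e^{\pm i\xi u}$ and leaves $S_k^z(u)$ unchanged, because the magnetization of $B$ is conserved. Being good therefore depends only on the differences of the fields. Given these differences, the common shift $\xi$ is uniform on an interval of length $w$. Averaging over such a shift is in the spirit of Wegner's estimate~\cite{Wegner}.

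A \emph{cell} consists of two adjacent segments $B'$ and $B''$, with centers $k_1$ and $k_2=k_1+n$. Its Hamiltonian is $K=H_{B'}+H_{B''}+V$, where $V$ is the connecting bond. Its \emph{core} is the interval $[k_1,k_2]$. Start the isolated cell in a basis state and let $p$ be the probability that the core is in its initial configuration at time $t$. Since $K$ is real, $p$ is even in $t$. Let $q$ be the average of $1-p$ over the basis states of the cell.

\begin{lemma}\label{le:revival}
There are constants $c,c_1>0$ such that, for all small enough $c_0$, with probability at least $cP^2$ both halves of a cell are insulating and
\[
q>q_0\equiv c_1(n\ln n)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm on the cell, normalized so that $\|1\|_2=1$. Define
\[
\Delta(X)=\|e^{iKt}Xe^{-iKt}-X\|_2,\qquad O=S_{k_1}^+S_{k_2}^- .
\]
We will use the product rule $\Delta(XY)\le\Delta(X)\|Y\|+\|X\|\Delta(Y)$.

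\emph{Step 1: if $q\le q_0$, then $\Delta(O)$ is small.} For $k$ in the core, $\Delta(S_k^z)^2$ is the mean probability that spin $k$ has flipped. Hence $\Delta(S_k^z)\le\sqrt{q_0}$.

Let ${\cal L}=[K,\cdot\,]$. After $j$ commutators, each term in the expansion of ${\cal L}^jS_k^z$ is supported on at most $j+1$ consecutive sites. Counting the bonds and fields that meet these sites gives the standard estimate~\cite{Abanin}
\[
\|{\cal L}^mS_k^z\|\le\tfrac12(3+h)^mm!\,.
\]
The map ${\cal L}$ is self-adjoint in the Hilbert--Schmidt product and commutes with the evolution. H\"older's inequality for its spectral measure gives
\begin{align*}
\Delta({\cal L}S_k^z)&\le\Delta(S_k^z)^{1-1/m}\,\big(2\|{\cal L}^mS_k^z\|\big)^{1/m}\\
&\le A\sqrt{q_0}\,\ln(1/q_0),
\end{align*}
where we chose $m=\lceil\ln(1/q_0)\rceil$.

The operator that swaps spins $k$ and $k+1$ is
\[
\tfrac12+2S_k^zS_{k+1}^z-2\,[{\cal L}S_k^z,S_{k+1}^z].
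\]
By the product rule, each swap within the core has $\Delta\le A\sqrt{q_0}\ln(1/q_0)$. The transposition $Q$ of $k_1$ and $k_2$ is a product of $2n-1$ such swaps, and $O=(\frac12+S_{k_1}^z)\,Q\,(\frac12-S_{k_1}^z)$. Therefore
\begin{equation}
\Delta(O)\le An\sqrt{q_0}\ln(1/q_0)\le A\sqrt{c_1}\ln(1/c_1).
\label{eq:upper}
\end{equation}

\emph{Step 2: $\Delta(O)$ is often not small.} Suppose that both halves are good, which has probability $P^2$. Let $S_{k_1}^+(u)$ evolve with $H_{B'}$ and $S_{k_2}^-(u)$ with $H_{B''}$.

We have $\|[V,S_{k_1}^+(u)]\|\le3\eta$. To see this, move the evolution onto $V$ and use that the evolved end operators lie within $\eta$ of operators that avoid the center. The same bound holds for $S_{k_2}^-(u)$. Duhamel's formula then gives
\[
\|e^{iKt}Oe^{-iKt}-S_{k_1}^+(t)S_{k_2}^-(t)\|\le6\eta t .
\]

Condition on the fields in $B''$ and on the field differences in $B'$. Then $S_{k_1}^+(t)S_{k_2}^-(t)=e^{i\xi t}X$, where $\xi$ is the common shift in $B'$ and $X$ does not depend on it. Since $\|X\|_2=\|O\|_2=\frac12$, averaging over $\xi$ gives
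\[
\big\langle\|e^{i\xi t}X-O\|_2^2\big\rangle_\xi\ge\tfrac12\big(1-|\sinc(wt/2)|\big)\ge2\delta^2 .
\]
Here $\delta>0$ depends only on $ht_0$, because $wt\ge ht_0$.

The norm on the left never exceeds one, so it is at least $\delta$ with conditional probability at least $\delta^2$. On that event $\Delta(O)\ge\delta-6\eta t\ge\delta/2$, provided $c_0$ is small. For $c_1$ small enough this contradicts Eq.~(\ref{eq:upper}). Thus $q>q_0$ with probability at least $\delta^2P^2$.
\end{proof}

Separated probes combined with light-cone bounds were used in Ref.~\cite{Alhambra}. The next lemma keeps the errors inside a product, which is what allows a bound exponential in $L$.

\begin{lemma}\label{le:product}
For small enough $c_0$,
\begin{equation}
\langle F(t)\rangle\le2\exp\left[-\frac{cP^2L}{n^3\ln^2n}\right].
\label{eq:master}
\end{equation}
\end{lemma}

\begin{proof}
Place $\lfloor L/(2n+1)\rfloor$ cells on the ring, each followed by at least one buffer site. Write $H=H_0+\sum_jV_j$, where $V_j$ consists of the two bonds that attach cell $j$ to the buffers. Let ${\cal G}$ be the set of cells for which the event in Lemma~\ref{le:revival} occurs. This set depends only on the fields.

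Consider an operator $S^\pm$ or $S^z$ at an outer end of a cell $j\in{\cal G}$. By Duhamel's formula and $\|V\|=3/4$, its evolutions with $K$ and with its own half differ by at most $\frac32\eta t$. Under $K$ it therefore stays within $\eta'=\eta(1+\frac32t)$ of an operator that acts trivially on the core.

It follows that $V_j(u)=e^{iH_0u}V_je^{-iH_0u}$ lies within $3\eta'$ of such an operator. Let $V_j'(u)$ be the normalized partial trace of $V_j(u)$ over the core. Then
\[
V_j(u)=V_j'(u)+R_j(u),\qquad\|R_j(u)\|\le6\eta' .
\]
Both terms are Hermitian and act only on cell $j$ and the buffers.

The propagator $W=e^{iH_0t}e^{-iHt}$ is generated by $\sum_jV_j(u)$. Expand it in the $R_j$, $j\in{\cal G}$, about the unitary evolution generated by all the other terms. For ${\cal S}\subset{\cal G}$, let $W_{\cal S}$ collect the terms in which $R_j$ occurs precisely for $j\in{\cal S}$. Then
\[
\|W_{\cal S}\|\le\epsilon^{|{\cal S}|},\qquad\epsilon=e^{6\eta't}-1 ,
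\]
and $W_{\cal S}$ acts trivially on the cores of the cells in ${\cal G}\setminus{\cal S}$.

In the vector $W_{\cal S}|s\rangle$, those cores are thus exactly in their initial configurations. The vector $e^{iH_0t}|s\rangle$ is a product over the cells and the buffers. Its projection on these configurations has norm $\prod_{j\in{\cal G}\setminus{\cal S}}\sqrt{p_j}$. Summing over ${\cal S}$,
\begin{equation}
|G_s(t)|\le\prod_{j\in{\cal G}}\big(\sqrt{p_j}+\epsilon\big).
\end{equation}

By Eq.~(\ref{eq:eta}), a small $c_0$ ensures $\epsilon\le q_0/6$. Square the last inequality and average over $s$. The factors are independent, and each has mean at most $1-q_0+3\epsilon\le1-q_0/2$. Different cells belong to ${\cal G}$ independently, each with probability at least $cP^2$. Hence
\[
\langle F(t)\rangle\le(1-cP^2q_0)^{\lfloor L/(2n+1)\rfloor},
\]
which implies Eq.~(\ref{eq:master}).
\end{proof}

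\begin{proof}[Proof of Theorem~\ref{th:bound}]
By the Lieb--Robinson bound~\cite{LR}, an evolved end operator lies within $Ae^{v|u|-r}$ of an operator on the nearest $r$ sites, with $v$ depending only on $h$. For a suitable $n\le A(1+t)$, every segment is therefore insulating. A segment is then good whenever all its fields lie in $[-h,h-ht_0/t]$. Thus $P\ge(1-t_0/2t)^n\ge c$, and Eq.~(\ref{eq:master}) gives Eq.~(\ref{eq:bound}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By Eq.~(\ref{eq:short}), we can choose $t_0$ so that $F_s(u)\le e^{-Lu^2/32}$ for $u\le t_0$ whenever $N_s\ge L/4$. By Hoeffding's inequality and Eq.~(\ref{eq:compare}), the states with $|N_s-L/2|>L^{2/3}$ have weight at most $AL^2e^{-cL^{1/3}}$. For all other states, Eq.~(\ref{eq:short}) and dominated convergence give, uniformly,
\[
\sqrt L\int_0^{t_0}F_s(u)\,du\longrightarrow\int_0^\infty e^{-y^2/8}\,dy=\sqrt{2\pi}.
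\]
By Eqs.~(\ref{eq:compare}) and~(\ref{eq:bound}), the integral of $\langle F\rangle_*$ over $[t_0,T_L]$ is at most $2L^2T_Le^{-c\ln^4L}=o(L^{-1/2})$.
\end{proof}

\section{Powerlaw Exponent and System Size}

Equation~(\ref{eq:C}) holds for every $h$, including the range in which Ref.~\cite{THS} finds dimensions well below one. On this time window, the exponent of $C(t)$ can agree with a dimension, mean or typical, only if that dimension equals one. We now show that at strong disorder the window is much longer and $\widetilde D_2$ is close to zero.

\begin{theorem}\label{th:strong}
There are $h_0,a>0$ such that the following holds for $h\ge h_0$, with $\kappa=h^{-a}$ and any restricted average.

(i) For all $L$ and $t\ge t_0$, $\langle F(t)\rangle\le2\exp(-cL/t^{\kappa})$. Equation~(\ref{eq:C}) holds with $T_L=L^p$ for every fixed $0<p<h^a$.

(ii) $\widetilde D_2\le h^{-a}$.
\end{theorem}

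We use the following result of De Roeck, Giacomin, Huveneers, and Pro\'sniak (Theorem~1 of Ref.~\cite{DGHP}). On an open chain of $n$ sites, let
\[
H'=\sum_k\theta_kZ_k+\sum_I(\gamma/2)^{|I|}W_I .
\]
Here $Z_k=2S_k^z$, the $\theta_k$ are independent and uniform in $[0,1]$, and the $W_I$ are fixed Hermitian operators on intervals $I$ with $\|W_I\|\le1$. There are absolute constants $\gamma_0,c_2,c_3>0$ with the following property. Let $\gamma<\gamma_0$, $\lambda=\gamma^{c_2}$, and $\mu=\gamma^{c_3}$. With probability at least $e^{-\mu n}$, there is a unitary $U$ such that:

(a) $U^\dagger H'U$ is diagonal in the site basis;

(b) for any $X$ supported on an interval, both $UXU^\dagger$ and $U^\dagger XU$ have the form $\sum_{m\ge0}X_m$, where $X_m$ is supported within distance $m$ of that interval and $\|X_m\|\le\lambda^m\|X\|$.

Part (ii) is a short consequence of this result. Part (i) combines it with Lemma~\ref{le:product}, following the idea that rare insulating regions slow down the dynamics~\cite{Agarwal,DGHP}.

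\begin{proof}
The operator $H'=H/h+\sum_kS_k^z$ has the required form, with $\theta_k=(1+h_k/h)/2$ and $\gamma=(6/h)^{1/3}$. For a segment this is immediate. For the ring, list the sites in the order $1,L,2,L-1,\dots$, so that each bond occupies its own interval of at most three sites. We take $h$ so large that $\gamma<\gamma_0$, $\lambda<1/4$, and $\mu<1/65$. Truncating the sum in (b) after the term $m$ then costs at most $\lambda^m\|X\|$.

(i) Consider a segment on which (a) and (b) hold. Write $H'$ as a sum of at most $n$ terms, each on two neighboring sites and of norm at most $2$. Conjugate each term by $U$, truncate at distance $m$, and keep the diagonal part. The resulting operator $\widetilde D$ satisfies $\|U^\dagger H'U-\widetilde D\|\le2n\lambda^m$. It is a sum of commuting terms, each on at most $2m+2$ consecutive sites.

To evolve an operator $X$ on the first site, we perform three operations. We conjugate by $U$ and truncate, which gives support on $m+1$ sites. We evolve with $h\widetilde D$, which gives support on $3m+2$ sites. We conjugate back and truncate, which gives support on $4m+2$ sites. The total error is at most $A(1+t)n\lambda^m\|X\|$. The other end is treated in the same way, and the uniform field in $H'$ only contributes a phase.

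With $m=\lfloor(r-2)/4\rfloor$, the segment is insulating if $A(1+t)n\lambda^{n/8}\le\eta$. This holds when $n$ is the first odd integer above
\[
n_0+32\ln(1+t)/\ln(1/\lambda),
\]
for a large enough constant $n_0$.

The segment is thus insulating with probability at least $e^{-\mu n}\ge ct^{-32\mu}$. The condition on $w$ fails only if some field exceeds $h-ht_0/t$, which has probability at most $nt_0/(2t)$. For large $t$ we therefore have $P\ge ct^{-32\mu}$, and Eq.~(\ref{eq:master}) gives
\[
\langle F(t)\rangle\le2\exp(-cL/t^{65\mu}).
\]
Bounded times are covered by Theorem~\ref{th:bound}. For suitable $a$ and $h_0$ we have $65\mu\le h^{-a}$. The proof of Theorem~\ref{th:C} now applies with $T_L=L^p$.

(ii) Apply (a) and (b) to the whole ring. The spectra of $H$ and $H'$ are almost surely simple. Indeed, their discriminants are polynomials in the fields, and they are nonzero for $h_k=2^kx$ with $x$ large. The columns of $U$ are thus the eigenstates of $H$, and the operators $\tau_k=UZ_kU^\dagger$ commute with the total magnetization.

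By (b), $\tau_k$ lies within $2\lambda$ of an operator on site $k$. Averaging over rotations about the $z$ axis and taking the Hermitian part gives $\|\tau_k-\beta_0-\beta_1Z_k\|\le2\lambda$ with real $\beta_0,\beta_1$. Since $\tau_k$ has eigenvalues $\pm1$, the numbers $\beta_0\pm|\beta_1|$ lie within $2\lambda$ of $\pm1$. Hence $\tau_k$ is within $4\lambda$ of $Z_k$ or of $-Z_k$.

In any site-basis state, $\tau_k$ therefore takes one of its two values with probability at least $1-2\lambda$. The joint values of the $\tau_k$ label the eigenstates. By subadditivity, the Shannon entropy of the weights $|C_s^\alpha|^2$ is at most $L\,{\cal H}(2\lambda)$, where ${\cal H}$ is the binary entropy. Jensen's inequality gives $\IPR\ge e^{-L{\cal H}(2\lambda)}$ for every $s$. Including the probability of the event,
\[
\langle\IPR\rangle_*\ge e^{-L[\mu+{\cal H}(2\lambda)]}.
\]
Since $\ln{\cal N}\sim L\ln2$, the claim follows after decreasing $a$ and increasing $h_0$ if necessary.
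\end{proof}

The time average also bounds the saturation value from above. For any $T$,
\begin{multline*}
\frac2T\int_0^T\Big(1-\frac uT\Big)F_s(u)\,du\\
=\sum_{\alpha,\beta}|C_s^\alpha|^2|C_s^\beta|^2\sinc^2\frac{(E_\alpha-E_\beta)T}2\ge\IPR ,
\end{multline*}
where $E_\alpha$ are the eigenvalues of $H$. Thus $\langle\IPR\rangle_*\le2C(T_L)$, which gives
\begin{equation}
\langle\IPR\rangle_*\le A\,L^{-5/6}\ln^2L
\end{equation}
for every $h>0$. For $h\ge h_0$ and $p<h^a$, it gives $\langle\IPR\rangle_*=O(L^{-1/2-p})$. Both bounds improve on the Berry--Esseen rate $L^{-1/2}$, which cannot be improved for general local Hamiltonians~\cite{Rai}.

\section{Conclusion}

We determined the decay of the survival probability of the random-field Heisenberg chain for large sizes, on time windows that grow as a power of $L$. For every disorder strength, the time-averaged survival probability follows $\sqrt{2\pi/L}\,t^{-1}$. At strong disorder its exponent remains one while $\widetilde D_2$ tends to zero. The identification of the exponent with the multifractal dimension therefore does not extend to large sizes. These conclusions hold for the ensemble of initial states used in Ref.~\cite{THS}.

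The survival probability itself is exponentially small in $L$ at each fixed time, and its fitted exponent is extensive. We proved the latter for the average over all basis states at every $h$. At strong disorder, Eq.~(\ref{eq:Bessel}) gives the rate for each basis state.

The results have limits. They are asymptotic, so they do not conflict with fits at $L\le16$, and the threshold $h_0$ is not explicit. They do not reach times exponential in $L$. In particular, they neither prove $\widetilde D_2>0$ nor exclude an algebraic regime that begins after $T_L$, at values of $C(t)$ that already vanish as $L$ grows.

Any better control of the light cone lengthens the window directly through Eq.~(\ref{eq:master}). For instance, if good segments of length $O(\ln t)$ occur with probability bounded below, as one would expect in an MBL phase, then Eq.~(\ref{eq:C}) holds up to $t=\exp(L^{1/5})$.

\end{document}
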